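\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\od}[1]{\lvert #1\rvert_\star}

\begin{document}

\title{An exponentially local spectral flow\\ along arbitrary gapped paths of quantum spin Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Roeck and Sch\"utz constructed an exponentially local spectral flow for weak perturbations of non-interacting spins. We show that such a flow exists along every gapped path of self-adjoint Hamiltonians with exponentially decaying interactions on $\mathbb Z^\nu$. It is unitary and exact, the transported spectral patch may have any rank and width, and the rate of decay in the diameter is of optimal order. This removes the sub-exponential tails from quasi-adiabatic continuation. Unlike the usual generator, ours depends nonlinearly on the perturbation. We also show by counterexamples that the two remaining features of the perturbative theorem do not extend to general gapped paths: decay in the volume of the support fails for $\nu\geq2$, and the extension to non-self-adjoint perturbations fails already on a ladder.
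\end{abstract}

\section{Introduction}

If a path of local Hamiltonians keeps a spectral gap open, then its ground states are transported by a quasi-local unitary flow \cite{Has,HW,BMNS}. Even for nearest-neighbour Hamiltonians, the known generator has tails $\exp(-cr/\log^2r)$ at distance $r$, whereas the Lieb--Robinson bound and the decay of correlations are exponential. De Roeck and Sch\"utz asked whether an exponentially local unitary flow exists \cite[Section 5]{DS1}. In \cite{DS2} they constructed one for weak perturbations of non-interacting spins. Their theorem has three features:
\begin{itemize}
\item[(a)] the transformation is exact and exponentially local, and it makes the perturbation frustration-free;
\item[(b)] its terms decay exponentially in the volume of their support, and not only in the diameter;
\item[(c)] the perturbation need not be self-adjoint.
\end{itemize}
We determine what remains when weak coupling is replaced by the sole assumption of a gap. Feature (a) holds for all self-adjoint gapped paths (Theorems \ref{thm:flow} and \ref{thm:ff}). Feature (b) follows from it in one dimension and is false in all higher dimensions (Theorem \ref{thm:vol}). Feature (c) is false (Theorem \ref{thm:nsa}).

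\subsection{Outline}

Let $P$ be a spectral projection of $H$ with gap $g$, and let $V$ be a local term in the derivative of the path. We have to find a localized $K$ such that
\begin{equation}\label{eq:hom}
V+\ii[H,K]\quad\text{commutes with }P.
\end{equation}
The standard choice is $K=\int W(t)\,\e^{\ii tH}V\e^{-\ii tH}\dd t$, where the Fourier transform of $W$ equals $\ii/\omega$ for $|\omega|\geq g$. Such a $W$ cannot decay exponentially, since its transform would then be analytic near the real axis and have a pole at $0$.

For each single accuracy $\e^{-m}$, however, there is a filter whose solution lies within $\e^{-m}$ of an operator of range $O(m)$. One would like to telescope over $m$. The obstacle is that the differences of these local approximations are not small. Only their off-diagonal blocks with respect to $P$ are small. We therefore need to replace a local operator having small off-diagonal blocks by a \emph{small} local operator having the same off-diagonal blocks, and we may not use the non-local operator $P$ to do so.

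Suppose that the energy transfers of an operator $T$ lie in an interval of length less than $g$. It turns out that the four blocks of $T$ then do not mix in its singular value decomposition. If the off-diagonal blocks are small, all large singular values belong to the diagonal blocks, and we can simply discard them. This is an application of functional calculus to $T^*T$, so it respects locality. A general operator is first resolved into narrow frequency bands. We then iterate, doubling the range and squaring the error at each step. As in the KAM scheme of \cite{DS2} the convergence is quadratic, but no small coupling is needed to start it.

\subsection{Comparison with related work}

For general gapped paths, the best available exact flow is the sub-exponentially local one \cite{BMNS,NSY}. Gaussian filters give an exponentially local flow that is only approximate \cite{HW,BDFW}. They also show that local perturbations have exponentially small effects far away \cite{DS1,BDFW}, but without an exact unitary. Constructions without sub-exponential loss are perturbative, around product states \cite{DS2} or stabilizer codes, see e.g.\ \cite{YL}. That a gapped Hamiltonian can be rewritten as a frustration-free one is due to Hastings \cite{Has2}, in approximate form, and to Kitaev \cite[Appendix D]{Kit}, with superpolynomial tails. We obtain an exact version with exponential tails.

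Our resolution into frequency bands is the operator Fourier transform used in \cite{CKBG}. The pattern of correcting an approximate solution by operators of ever smaller norm is that of Kadison's transitivity theorem \cite{Kad}. To our knowledge, the cutoff of singular values has not been used in this problem before.

McDonough, Yin, Lucas and Zhang \cite{MYLZ} asked whether volume tails of the generator extend from the perturbative regime to an entire phase. Theorem \ref{thm:vol} says no, if phases are defined by gapped paths. Two recent works point in the same direction. The parent Hamiltonians of \cite{MWA} show that the two notions of decay differ in their consequences, though they are not of finite range. Kuwahara \cite{Kuw2} finds finite-range gapped paths in high dimensions that lead from product states to states with R\'enyi volume laws. Our example is two-dimensional, and the obstruction is a large deviation bound. That bound belongs to the family of concentration estimates in \cite{AM,WA}, and its proof uses time slicing and truncation in the manner of \cite{Kuw}.

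\section{Setup and Result}

\textbf{Quantum spin system.} Let $\Lambda\subset\mathbb Z^\nu$ be finite, with the $\ell^1$ distance $|x-y|$, and attach a finite-dimensional Hilbert space to each site. The operators supported in $S\subset\Lambda$ form the algebra $\caB_S$. We write $S_r$ for the set of sites of $\Lambda$ within distance $r$ of $S$, and $B_x(r):=\{x\}_r$. Note that $|S|\leq(1+\diam S)^\nu$. The normalized partial trace over $\Lambda\setminus S$ is denoted by $\bbE_S$. It is a projection of norm one onto $\caB_S$.

\medskip\noindent\textbf{Quasi-locality.} A potential $\Phi$ is a family of self-adjoint $\Phi(S)\in\caB_S$, $S\neq\emptyset$, and its Hamiltonian is $\sum_S\Phi(S)$. For potentials, and for operators localized near a site $x$, we use the norms
\begin{align*}
\norm{\Phi}_\mu&:=\sup_x\sum_{S\ni x}|S|\,\e^{\mu\diam S}\norm{\Phi(S)},\\
\norm{O}_{\mu,x}&:=\norm{O}+\sup_{r\geq0}\e^{\mu r}\norm{O-\bbE_{B_x(r)}O}.
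\end{align*}
If $O\in\caB_S$ and $x\in S$, then $\norm{O}_{\mu,x}\leq3\e^{\mu\diam S}\norm O$. A time-dependent potential $\Psi_s$ \emph{generates} the unitaries that solve
\begin{equation}\label{eq:U}
\dot U(s)=\ii K(s)U(s),\qquad U(0)=1,\qquad K(s)=\sum_S\Psi_s(S).
\end{equation}
We call a potential \emph{frustration-free} with respect to a vector $\Omega$ if each of its terms annihilates $\Omega$.

\medskip\noindent\textbf{Gapped paths.} A spectral projection $P$ of $H$ is \emph{$g$-gapped} if the eigenvalues of $H$ on the range of $P$ are at distance at least $g$ from those on the range of $\bar P=1-P$. A gapped path consists of a $C^1$ family of potentials $\Phi_s$, $s\in[0,1]$, with $\norm{\Phi_s}_\mu\leq J$ and Hamiltonians $H(s)$, together with a continuous family $P(s)$ of $g$-gapped spectral projections of $H(s)$. Here $\mu,J,g>0$ are arbitrary. We set
\[
\xi:=\frac{1+J/g}{\mu},\qquad\kappa:=\frac1{1000\,\xi},\qquad\gamma:=\frac1g\int_0^1\norm{\dot\Phi_s}_\mu\dd s .
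\]
The letter $C$ stands for constants that depend only on $\nu$, $\mu$ and $J/g$. In particular they do not depend on the volume, the spin dimensions or $P$.

\begin{theorem}[spectral flow]\label{thm:flow}
For every gapped path there is a continuous family of potentials $\Psi_s$ with
\begin{equation}\label{eq:main}
\norm{\Psi_s}_\kappa\leq C\,\frac{\norm{\dot\Phi_s}_\mu}{g}
\end{equation}
such that the unitaries generated by it satisfy
\[
U(s)P(0)U(s)^*=P(s),\qquad s\in[0,1].
\]
Moreover, for all operators $O$ and sites $x$,
\begin{equation}\label{eq:loc}
\norm{U(s)^*OU(s)}_{\kappa/3,x}\leq C\e^{C\gamma}\norm{O}_{\kappa,x}.
\end{equation}
If $\dot\Phi_s(S)=0$ unless $S\subset Z$, then $U(s)$ is within $C|Z|\gamma\,\e^{-\kappa r}$ of a unitary in $\caB_{Z_r}$, for every $r\geq0$.
\end{theorem}

The second theorem gives the normal form of \cite[Theorem 2.1]{DS2} along the whole path, and a companion statement for a single Hamiltonian.

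\begin{theorem}[dressing transformation]\label{thm:ff}
\emph{(i)} The flow of Theorem \ref{thm:flow} satisfies
\[
U(s)^*H(s)U(s)=H(0)+\sum_xF_x(s),\qquad\norm{F_x(s)}_{\kappa/3,x}\leq Cg\gamma\,\e^{C\gamma},
\]
where each $F_x(s)$ is self-adjoint and commutes with $P(0)$. If $P(0)$ projects onto a product vector $\Omega$, then $\sum_xF_x(s)$ is a real constant plus the Hamiltonian of a potential that is frustration-free with respect to $\Omega$ and has $\norm{\cdot}_{\kappa/7}$-norm at most $Cg\gamma\,\e^{C\gamma}$.

\emph{(ii)} The Hamiltonian $H$ of any potential with $\norm\Phi_\mu\leq J$ can be written as $H=\sum_xh_x$, where $\norm{h_x}_{\kappa,x}\leq CJ$ and each $h_x$ is self-adjoint and commutes with every $g$-gapped spectral projection of $H$.
\end{theorem}

\noindent\textbf{Optimality of the rate.} We have not optimized the number $1000$, but the order of $\kappa$ cannot be improved. By the Lieb--Robinson bound \eqref{eq:LR} below, a generator with rate $\kappa'$ maps a product state to a state whose truncated two-point functions are $O(\e^{-\kappa'r/2})$. The Ising chain $-\sum_x\sigma^3_x-s\lambda\sum_x\sigma^1_x\sigma^1_{x+1}$, $0<\lambda<1$, is a gapped path from a product state with $g=2(1-\lambda)$. At $s=1$ its infinite-volume two-point function is asymptotic to a multiple of $r^{-1/2}\lambda^r$ \cite{Pf}. Hence $\kappa'\leq2\log(1/\lambda)$, which is of order $g$, and so of order $1/\xi$, as $\lambda\to1$.

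\subsection{Volume tails and non-self-adjoint perturbations}

The norm used in \cite{DS2} dominates
\[
\norm\Psi^{\rm vol}_\lambda:=\sup_x\sum_{S\ni x}\e^{\lambda|S|}\norm{\Psi(S)}.
\]
For $\nu=1$ we have $\norm\Psi^{\rm vol}_\kappa\leq\e^\kappa\norm\Psi_\kappa$, so Theorem \ref{thm:flow} provides volume tails in this sense. Both of our counterexamples live on a comb.

Take spins $\frac12$ on $\Lambda=\{1,\dots,k\}\times\{0,\dots,\ell-1\}$, with $k,\ell\geq2$. We regard $\Lambda$ as a tree with root $o=(1,0)$. The parent $p(x)$ of $x=(i,j)$ is $(i,j-1)$ if $j\geq1$, and $(i-1,0)$ if $j=0$ and $i\geq2$. Let $n_x$ project onto spin up at $x$, let $\Omega$ be the all-down state, and put
\[
H_{\rm c}:=n_o+\sum_{x\neq o}n_x(1-n_{p(x)}),\qquad c_x:=n_{p(x)}\prod_{y:\,p(y)=x}(1-n_y),
\]
where the factor $n_{p(x)}$ is omitted in $c_o$. The classical Hamiltonian $H_{\rm c}$ counts the clusters of up spins in the tree. It is frustration-free, with unique ground state $\Omega$ and gap $1$. The same holds on the whole line segment from $H_{\rm c}$ to the non-interacting Hamiltonian $\sum_xn_x$.

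\begin{theorem}[no volume tails]\label{thm:vol}
Let $0<\epsilon\leq\frac12$ and $k=\ell^2$. The finite-range Hamiltonians
\[
H(s)=H_{\rm c}+s\epsilon\sum_xc_x(1-\sigma^1_x),\qquad s\in[0,1],
\]
have a unique ground state and gap at least $\frac12$. Given any $\lambda,M>0$, the following holds for all sufficiently large $\ell$. No unitary generated in unit time by a measurable family of potentials with $\norm{\Psi_t}^{\rm vol}_\lambda\leq M$ maps $\Omega$ to a ground state of $H(1)$.
\end{theorem}

\begin{theorem}[no non-self-adjoint flow]\label{thm:nsa}
Let $\ell=2$ and $\epsilon\in\mathbb C$. The operator $H_\epsilon=H_{\rm c}-\epsilon\sum_xc_x\sigma^+_x$ has the same eigenvalues and algebraic multiplicities as $H_{\rm c}$. If $U$ is invertible, and both $U^{-1}H_\epsilon U$ and its adjoint annihilate $\Omega$, then
\[
\norm U\,\norm{U^{-1}}\geq|\epsilon|^{2k}\,k!\,.
\]
\end{theorem}

A solution of \eqref{eq:U} with $\norm{K(s)}=O(|\Lambda|)$, self-adjoint or not, has $\norm{U^{\pm1}}\leq\e^{O(k)}$. So for $\epsilon\neq0$ there is no dressing transformation with a generator of bounded volume intensive norm, although the spectrum does not move at all.

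In both examples the perturbation may be arbitrarily weak. What $H_{\rm c}$ lacks, compared with non-interacting spins, is an energy cost that grows with the size of a cluster. We do not decide whether (b) and (c) hold along paths that satisfy an additional condition of this kind.

\section{The Proof\\{\normalsize-- Cutting Off Singular Values in Narrow Frequency Bands --}}

By rescaling we assume $g=1$. Fix a Hamiltonian $H$ with $\norm\Phi_\mu\leq J$, eigenprojections $\Pi_E$ and dynamics $\tau_t(A)=\e^{\ii tH}A\e^{-\ii tH}$. The \emph{frequencies} of $A$ are the numbers $E-E'$ for which $\Pi_EA\Pi_{E'}\neq0$. We measure off-diagonal blocks by the seminorm
\[
\od A:=\max_P\norm{[A,P]}=\max_P\,\max\bigl\{\norm{\bar PAP},\norm{PA\bar P}\bigr\}\leq\norm A,
\]
where $P$ runs over all $1$-gapped spectral projections of $H$. It is invariant under $\tau_t$. We write $A\equiv B$ if $\od{A-B}=0$. This relation is preserved by $[H,\cdot\,]$, and $A\equiv0$ if all frequencies of $A$ lie in $(-1,1)$.

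For even $m\geq4$ we define
\[
w_m(t):=\Bigl(\frac{\sin(t/3m)}{t/3m}\Bigr)^m,\qquad
\caI_m(V):=\frac1{\int w_m}\int\!\dd t\;w_m(t)\int_0^t\!\dd t'\,\tau_{t'}(V),\qquad\caI:=\caI_4 .
\]
The first lemma collects the properties of this linear solution of \eqref{eq:hom}. All lemmata are proved in Section \ref{sec:lemmata}.

\begin{lemma}\label{lem:lin}
We have $V+\ii[H,\caI_m(V)]\equiv0$, $\;\caI_m(V)\equiv\caI(V)$ and $\norm{\caI_m(V)}\leq18m^2\norm V$. If $V\in\caB_S$, then
\[
\norm{(1-\bbE_{S_{18\xi m}})\,\caI_m(V)}\leq Cm^2|S|\,\e^{-m}\norm V .
\]
\end{lemma}

Next we introduce the nonlinear step. Fix $f\in C_c^\infty(\mathbb R)$ with $0\leq f\leq1$, $f=1$ on $[0,1]$ and $f=0$ on $[4,\infty)$. For $\eta>0$ put
\[
\Gamma_\eta(T):=T\,f(T^*T/\eta^2).
\]
This map removes the singular values above $2\eta$. It is odd, maps each $\caB_S$ to itself, and satisfies $\Gamma_\eta(T)^*=\Gamma_\eta(T^*)$ and $\norm{\Gamma_\eta(T)}\leq\min\{2\eta,\norm T\}$.

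\begin{lemma}\label{lem:cut}
\emph{(i)} If the frequencies of $T$ lie in an interval of length less than $1$ and $\od T\leq\eta$, then $\Gamma_\eta(T)\equiv T$.

\emph{(ii)} There is a numerical constant $C_f$ such that $\norm{\Gamma_\eta(T)-\Gamma_\eta(T')}\leq C_f\norm{T-T'}$ for all $T,T'$ and $\eta$.
\end{lemma}

Applying the cutoff to each frequency band gives our main tool.

\begin{lemma}\label{lem:comp}
Let $X=X^*\in\caB_Z$ with $\norm X\leq b$ and $\od X\leq\delta$, where $b,\delta>0$, and let $m\geq4$ be even. There is $Y=Y^*\in\caB_{Z_{18\xi m}}$ with
\[
\norm Y\leq Cm|Z|\sqrt{\delta b},\qquad\od{X-Y}\leq Cm^2|Z|^2\e^{-m/2}\,b .
\]
For fixed $Z,b,\delta,m$, the operator $Y$ is continuous in $(H,X)$ and odd in $X$.
\end{lemma}

The point is that $Y$ is small because $\delta$ is small, while the accuracy $\e^{-m/2}$ can be chosen independently of $\delta$, at a cost in range that is only linear in $m$.

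\subsection{Convergence of the recursion}

\begin{proposition}\label{prop:solve}
For each non-empty $S\subset\Lambda$ there are sets $Z_n\supset S$, $n\geq0$, of diameters $d_n$, with the following property. For every $V=V^*\in\caB_S$ there are $Y_n=Y_n^*\in\caB_{Z_n}$ such that
\begin{equation}\label{eq:sum}
\sum_{n\geq0}(1+d_n)^{2\nu+1}\e^{\kappa d_n}\norm{Y_n}\leq C\e^{\mu\diam S}\norm V
\end{equation}
and
\[
\caK_S(V):=\sum_{n\geq0}Y_n\equiv\caI(V).
\]
The sets do not depend on $H$ or $V$. Each $Y_n$ is continuous in $(H,V)$ and odd in $V$.
\end{proposition}

\begin{proof}
It suffices to treat $\norm V=1$ and to extend by positive homogeneity. Let $m_*\geq4$ be a large constant, depending only on $\nu,\mu,J$. Let $m_0$ be the smallest even integer that is at least $m_*+\diam(S)/\xi$, and set
\[
m_n:=2^nm_0,\qquad Z_n:=S_{36\xi m_n},\qquad A_n:=\bbE_{S_{18\xi m_n}}\caI_{m_n}(V).
\]
Then $d_n\leq73\,\xi m_n$, and hence $|Z_n|\leq Cm_n^\nu$. By Lemma \ref{lem:lin},
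\begin{equation}\label{eq:An}
\norm{A_n}\leq18m_n^2,\qquad\od{A_n-\caI(V)}\leq Cm_n^{\nu+2}\e^{-m_n}\leq\e^{-m_n/3}.
\end{equation}
Here and below, powers of $m_n$ are absorbed into exponentials by taking $m_*$ large.

We construct $K_n=Y_0+\dots+Y_n\in\caB_{Z_n}$ inductively, such that
\begin{equation}\label{eq:ind}
\norm{K_n}\leq19m_n^2,\qquad\od{K_n-\caI(V)}\leq\e^{-m_n/3}.
\end{equation}
For $n=0$ take $Y_0=A_0$. For $n\geq1$ put $X=A_n-K_{n-1}$. Since $18m_n=36m_{n-1}$, this operator lies in $\caB_{Z_{n-1}}$. By \eqref{eq:An} and \eqref{eq:ind},
\[
\norm X\leq b:=23m_n^2,\qquad\od X\leq\delta:=2\e^{-m_n/6}.
\]
Let $Y_n$ be given by Lemma \ref{lem:comp} with $Z=Z_{n-1}$ and $m=m_n$. It is supported in $Z_n$, and
\begin{equation}\label{eq:Yn}
\norm{Y_n}\leq Cm_n^{\nu+2}\e^{-m_n/12}\leq\e^{-m_n/13}.
\end{equation}
This gives the first bound in \eqref{eq:ind}. For the second we use $K_n=A_n+(Y_n-X)$:
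\[
\od{K_n-\caI(V)}\leq Cm_n^{\nu+2}\e^{-m_n}+Cm_n^{2\nu+4}\e^{-m_n/2}\leq\e^{-m_n/3}.
\]
The induction is complete. By \eqref{eq:Yn} the $K_n$ converge in norm, and by \eqref{eq:ind} their limit is $\equiv\caI(V)$.

Finally, $\kappa d_n\leq0.073\,m_n$ and $0.073<1/13$. So the terms with $n\geq1$ in \eqref{eq:sum} add up to at most $C$. The term $n=0$ is at most $C\e^{m_0}\leq C\e^{\mu\diam S}$, because $\xi\geq1/\mu$. Continuity and oddness are inherited at each step, since $Z,b,\delta,m$ do not depend on $(H,V)$.
\end{proof}

For $x\in S$, the bound \eqref{eq:sum} implies
\begin{equation}\label{eq:Kx}
\norm{\caK_S(V)}_{\kappa,x}+\norm{[H,\caK_S(V)]}_{\kappa,x}\leq C\e^{\mu\diam S}\norm V .
\end{equation}
For the second term, expand $[H,Y_n]=\sum_{S'\cap Z_n\neq\emptyset}[\Phi(S'),Y_n]$. Since $\kappa\leq\mu$, this gives $\norm{[H,Y_n]}_{\kappa,x}\leq6J|Z_n|\e^{\kappa d_n}\norm{Y_n}$.

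\subsection{The flow and its locality}

We use the Lieb--Robinson bound in the following form, see \cite{HK,NSY}. If $U$ is generated by $\Psi_t$ with $\int\norm{\Psi_t}_\mu\dd t\leq a$, and $A\in\caB_Z$, then
\begin{equation}\label{eq:LR}
\norm{(1-\bbE_{Z_r})\,U^*AU}\leq2|Z|\,\e^{2a-\mu r}\norm A .
\end{equation}
To obtain these constants, let $u$ be a unitary supported in $W=\Lambda\setminus Z_r$, and let $G_t(S)$ be the supremum of $\norm{[U(t)^*A'U(t),u]}$ over the unit ball of $\caB_S$. The usual integral inequality reads
\[
G_t(S)\leq G_0(S)+2\int_0^t\sum_{S'\cap S\neq\emptyset}\norm{\Psi_{t'}(S')}\,G_{t'}(S')\dd t'.
\]
Gr\"onwall's lemma, applied to $\max_S\bigl[G_t(S)/\sum_{x\in S}\e^{-\mu\,{\rm dist}(x,W)}\bigr]$, bounds this maximum by $2\e^{2a}$. Averaging over $u$ with the Haar measure gives \eqref{eq:LR}.

\begin{proof}[Proof of Theorem \ref{thm:flow}]
For each $s$ apply Proposition \ref{prop:solve} with $H=H(s)$, and set
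\[
K(s):=\sum_S\caK_S(\dot\Phi_s(S)).
\]
Let $\Psi_s(Z)$ be the sum of all terms $Y_n$ in this expression with $Z_n=Z$. It is continuous in $s$, as the series converge uniformly. If $x\in Z_n$ and $y\in S$, then $|x-y|\leq d_n$. Hence the indicator of $x\in Z_n$ is at most $\sum_{y\in S}(1+d_n)^{\nu+1}(1+|x-y|)^{-\nu-1}$. By \eqref{eq:sum},
\[
\norm{\Psi_s}_\kappa\leq\sup_x\sum_y(1+|x-y|)^{-\nu-1}\sum_{S\ni y}C\e^{\mu\diam S}\norm{\dot\Phi_s(S)}\leq C\norm{\dot\Phi_s}_\mu .
\]

Since $K\equiv\caI(\dot H)$, Lemma \ref{lem:lin} shows that $\dot H+\ii[H,K]$ commutes with $P$. The family $P(s)$ is $C^1$ by the Riesz formula. Differentiating $[H,P]=0$, we get
\[
[H,\dot P]=-[\dot H,P]=\bigl[H,\ii[K,P]\bigr].
\]
Both $\dot P$ and $\ii[K,P]$ are off-diagonal with respect to $P$, and $[H,\cdot\,]$ is injective on such operators. Thus $\dot P=\ii[K,P]$, which means that $U^*PU$ is constant.

For \eqref{eq:loc}, replace $O$ by $\bbE_{B_x(r/2)}O$ and apply \eqref{eq:LR} with rate $\kappa$ and $a=C\gamma$:
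\[
\norm{(1-\bbE_{B_x(r)})\,U^*OU}\leq2\e^{-\kappa r/2}\norm O_{\kappa,x}+2(1+r)^\nu\e^{C\gamma-\kappa r/2}\norm O .
\]
In the situation of the last claim, \eqref{eq:Kx} gives $\norm{(1-\bbE_{Z_r})K(s)}\leq C|Z|\e^{-\kappa r}\norm{\dot\Phi_s}_\mu$. By Duhamel's formula, the unitary with generator $\bbE_{Z_r}K(s)$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
(i) Put
\[
D_x(s):=\sum_{S\ni x}\frac1{|S|}\Bigl(\dot\Phi_s(S)+\ii\bigl[H(s),\caK_S(\dot\Phi_s(S))\bigr]\Bigr).
\]
This operator commutes with $P(s)$, and $\norm{D_x(s)}_{\kappa,x}\leq C\norm{\dot\Phi_s}_\mu$ by \eqref{eq:Kx}. Moreover,
\[
\frac{\mathrm d}{\mathrm ds}\,U^*HU=U^*(\dot H+\ii[H,K])U=\sum_xU^*D_xU .
\]
So $F_x(s):=\int_0^sU^*D_xU\dd s'$ commutes with $P(0)$, and its bound follows from \eqref{eq:loc}.

Now let $P(0)$ project onto a product vector $\Omega$. Then $O:=F_x-\langle\Omega,F_x\Omega\rangle$ annihilates $\Omega$. Let $\bbE^\Omega_Z$ be the partial expectation in the state $\Omega$ over $\Lambda\setminus Z$. It is a projection of norm one onto $\caB_Z$, so $\norm{O-\bbE_Z^\Omega O}\leq2\norm{O-\bbE_ZO}$. Also $(\bbE^\Omega_ZO)\Omega=0$, since this vector is the image of $O\Omega$ under the projection onto the factors of $\Omega$ outside $Z$. Telescoping $\bbE^\Omega_{B_x(r)}O$ over $r=0,1,2,\dots$ writes $O$ as a sum of self-adjoint terms in $\caB_{B_x(r)}$ that annihilate $\Omega$ and have norm at most $C\gamma\,\e^{C\gamma}\e^{-\kappa r/3}$. The claim follows, because $\sum_r(2r+1)^{2\nu}\e^{2\kappa r/7-\kappa r/3}\leq C$.

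(ii) Let $V_{S'S}:=\ii[\Phi(S'),\Phi(S)]$ and
\[
h_S:=\Phi(S)+\sum_{S'\cap S\neq\emptyset}\caK_{S\cup S'}(V_{S'S}).
\]
Then $h_S\equiv\Phi(S)+\caI(\ii[H,\Phi(S)])=\Phi(S)+\ii[H,\caI(\Phi(S))]\equiv0$. Since $V_{S'S}=-V_{SS'}$ and $\caK_{S\cup S'}$ is odd, $\sum_Sh_S=H$. Take $h_x:=\sum_{S\ni x}h_S/|S|$. By \eqref{eq:Kx}, $\norm{h_x}_{\kappa,x}\leq3J+CJ^2\leq CJ$.
\end{proof}

\subsection{The counterexamples}

We label the basis vectors by the set $\zeta\subset\Lambda$ of up spins, and write $\psi(\zeta)$ for the components of a vector $\psi$. Let $N=|\Lambda|$, and let $\bar\Omega$ be the all-up state.

\begin{lemma}\label{lem:LD}
If $U$ is generated in unit time by potentials with $\norm{\Psi_t}^{\rm vol}_\lambda\leq M$, then
\[
|\langle\Omega,U\Omega\rangle|\,|\langle\bar\Omega,U\Omega\rangle|\leq C'\e^{-c'N},
\]
where $C',c'>0$ depend only on $\lambda$ and $M$.
\end{lemma}

\begin{lemma}\label{lem:amp}
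In Theorem \ref{thm:vol}, the ground state is unique and the gap is at least $\frac12$. The normalized ground state $\psi$ of $H(1)$ can be chosen such that
\[
\psi(\emptyset)\geq2^{-1/2},\qquad\psi(\Lambda)\geq\Bigl(\frac{\epsilon}{2\ell(k+3)}\Bigr)^k\e^{-2\ell^2/\epsilon}\,\psi(\emptyset).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:vol}]
Here $N=\ell^3$ and $k=N^{2/3}$. By Lemma \ref{lem:amp}, $\psi(\emptyset)\psi(\Lambda)\geq\exp(-C_\epsilon N^{2/3}\log N)$, with $C_\epsilon$ depending only on $\epsilon$. For large $N$ this is incompatible with Lemma \ref{lem:LD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nsa}]
The perturbation increases the number of up spins. So $H_\epsilon$ is triangular with diagonal $H_{\rm c}$, which gives the first claim, and $H_\epsilon^*\Omega=0$.

Call $\zeta$ \emph{rooted} if it contains the parent of each of its sites other than $o$. Let $\psi(\zeta)$ be $\epsilon^{|\zeta|}$ times the number of orderings of $\zeta$ in which every site other than $o$ is preceded by its parent, with $\psi(\emptyset)=1$. This vanishes unless $\zeta$ is rooted. We have
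\[
(H_\epsilon\psi)(\zeta)=H_{\rm c}(\zeta)\psi(\zeta)-\epsilon\sum_{x\in\zeta:\,c_x(\zeta)=1}\psi(\zeta\setminus\{x\}).
\]
If $\zeta$ is rooted and non-empty, then $H_{\rm c}(\zeta)=1$, and sorting the orderings by their last site shows that the expression is zero. For all other $\zeta$, each term is zero. Thus $H_\epsilon\psi=0$. Listing the sites $(i,0)$ first, and then the sites $(i,1)$ in any order, gives $|\psi(\Lambda)|\geq|\epsilon|^{2k}k!$.

The eigenvalue $0$ is simple, so the assumption on $U$ forces $U\Omega=a\psi$ and $(U^{-1})^*\Omega=a'\Omega$. The inner product of these two vectors is $1$, whence $|aa'|=1$. Therefore $\norm U\norm{U^{-1}}\geq\norm\psi\geq|\epsilon|^{2k}k!$.
\end{proof}

\section{Proofs of the Lemmata}\label{sec:lemmata}

\subsection*{Proof of Lemma \ref{lem:lin}}

The function $w_m\geq0$ is the characteristic function of a sum of $m$ independent variables, each uniform on $[-\frac1{3m},\frac1{3m}]$. So $w_m(t)=\int\rho_m(\omega)\e^{\ii\omega t}\dd\omega$, where $\rho_m$ is an even probability density supported in $[-\frac13,\frac13]$. In particular $w_m\geq\cos\frac13$ on $[-1,1]$. We also have $w_m(t)\leq\min\{1,(3m/|t|)^m\}$. Since $\sin(y)/y$ and its first two derivatives are bounded by $1$, we have $|w_m^{(j)}(t)|\leq\min\{1,(3m/|t|)^{m-2}\}$ for $j=0,1,2$. It follows that
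\begin{equation}\label{eq:w}
\int w_m\geq1,\qquad\int|w_m^{(j)}|\leq12m\quad(j=0,1,2),\qquad\int|t|\,w_m\leq18m^2 .
\end{equation}
This proves the norm bound. Next,
\[
V+\ii[H,\caI_m(V)]=\frac1{\int w_m}\int w_m(t)\,\tau_t(V)\dd t
\]
has frequencies in $[-\frac13,\frac13]$, so it is $\equiv0$. The same identity shows that $\caI_m$ multiplies $\Pi_EV\Pi_{E'}$ by $\ii/(E-E')$ whenever $|E-E'|\geq1$. Hence $\caI_m(V)\equiv\caI(V)$.

The locality bound follows from the estimate
\begin{equation}\label{eq:tail}
\int(1+|t|)\,w_m(t)\sup_{|t'|\leq|t|}\norm{(1-\bbE_{Z_{18\xi m}})\,\tau_{t'}(A)}\dd t\leq Cm^2|Z|\,\e^{-m}\norm A
\end{equation}
for $A\in\caB_Z$. To prove it, recall that $\mu\xi=1+J$. For $|t|\leq9m$, the supremum is at most $2|Z|\e^{-18m}\norm A$ by \eqref{eq:LR}, and we use \eqref{eq:w}. For $|t|>9m$ it is at most $2\norm A$, and this region contributes at most
\[
8\norm A\int_{9m}^\infty t\,(3m/t)^m\dd t=\frac{8(9m)^2}{m-2}\,3^{-m}\norm A .
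\]

\subsection*{Proof of Lemma \ref{lem:cut}}

(i) Let $P$ be $1$-gapped, and let $Q$ be any spectral projection of $H$. Every frequency of $T^*QT$ or $TQT^*$ is a difference of two frequencies of $T$, and so lies in $(-1,1)$. Both operators therefore commute with $P$. For the block $R:=\bar PTP$ we use this first for $TPT^*$ and then for $T^*\bar PT$:
\[
R\,T^*T=\bar P\,(TPT^*)\,T=\bar P\,(TPT^*)\,\bar PT=\bar PTP\,(T^*\bar PT)\,P=RR^*R .
\]
By induction, $R(T^*T)^j=(RR^*)^jR$ for all $j\geq0$. The spectra are finite, so the same holds for any function in place of the $j$-th power. Since $T^*T$ commutes with $P$ and $\norm R\leq\eta$,
\[
\bar P\,\Gamma_\eta(T)\,P=R\,f(T^*T/\eta^2)=f(RR^*/\eta^2)\,R=R .
\]
Exchanging $P$ and $\bar P$ gives $P\,\Gamma_\eta(T)\,\bar P=PT\bar P$.

(ii) Write $\varphi(y):=yf(y^2)=\int\hat\varphi(u)\e^{\ii uy}\dd u$. For self-adjoint $A,A'$, Duhamel's formula gives $\norm{\varphi(A)-\varphi(A')}\leq C_f\norm{A-A'}$ with $C_f=\int|u\hat\varphi(u)|\dd u<\infty$. Now observe that $\Gamma_\eta(T)$ is the upper right block of $\eta\,\varphi(A)$ for
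\[
A=\frac1\eta\begin{pmatrix}0&T\\T^*&0\end{pmatrix}.
\]

\subsection*{Proof of Lemma \ref{lem:comp}}

Abbreviate $\bbE=\bbE_{Z_{18\xi m}}$, and define
\[
X_\omega:=\frac1{2\pi}\int w_m(t)\,\e^{-\ii\omega t}\,\tau_t(X)\dd t .
\]
Then $\Pi_EX_\omega\Pi_{E'}=\rho_m(\omega-E+E')\,\Pi_EX\Pi_{E'}$. Hence the frequencies of $X_\omega$ lie in $[\omega-\frac13,\omega+\frac13]$, and we have $\int X_\omega\dd\omega=X$ and $X_\omega^*=X_{-\omega}$. We need three bounds:
\begin{align}
\od{X_\omega}&\leq\eta:=2m\delta,\label{eq:b1}\\
\norm{(1-\bbE)X_\omega}&\leq\beta:=Cm^2|Z|\,\e^{-m}b,\label{eq:b2}\\
\omega^2\norm{X_\omega}&\leq\alpha:=Cm|Z|^2b.\label{eq:b3}
\end{align}
The first follows from \eqref{eq:w} and the invariance of $\od\cdot$ under $\tau_t$. The second follows from \eqref{eq:tail}. For the third we integrate by parts twice, and use \eqref{eq:w} together with $\norm{[H,X]}\leq2J|Z|b$ and
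\[
\norm{[H,[H,X]]}\leq\sum_{S\cap Z\neq\emptyset}2J(|S|+|Z|)\cdot2\norm{\Phi(S)}\,b\leq8J^2|Z|^2b .
\]

Now set
\[
\tilde Y:=\int\Gamma_\eta(X_\omega)\dd\omega,\qquad Y:=\bbE\tilde Y .
\]
Both operators are self-adjoint and odd in $X$. They are continuous in $(H,X)$ by \eqref{eq:b3} and dominated convergence. By \eqref{eq:b1} and Lemma \ref{lem:cut}(i), $\tilde Y\equiv X$.

For $a>0$ we have $\int\min\{a,\alpha/\omega^2\}\dd\omega=4\sqrt{a\alpha}$. Thus
\[
\norm Y\leq\norm{\tilde Y}\leq4\sqrt{2\eta\alpha}\leq Cm|Z|\sqrt{\delta b}.
\]
Since $\Gamma_\eta(\bbE X_\omega)$ lies in the range of $\bbE$, Lemma \ref{lem:cut}(ii), \eqref{eq:b2} and \eqref{eq:b3} give
\[
\norm{(1-\bbE)\,\Gamma_\eta(X_\omega)}\leq2C_f\norm{(1-\bbE)X_\omega}\leq2C_f\min\{\beta,2\alpha/\omega^2\}.
\]
Integrating over $\omega$, we conclude that
\[
\od{X-Y}\leq\norm{\tilde Y-Y}\leq8C_f\sqrt{2\alpha\beta}\leq Cm^2|Z|^2\e^{-m/2}\,b .
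\]

\subsection*{Proof of Lemma \ref{lem:LD}}

Let $\norm A_{(a)}$ be the minimum of $\sum_S\e^{a|S|}\norm{A_S}$ over all decompositions $A=\sum_SA_S$ with $A_S\in\caB_S$, the empty set included. For $0\leq a<a'\leq\lambda$ and any such decomposition,
\[
\norm{[K(t),A]}_{(a)}\leq2M\sum_S|S|\,\e^{a|S|}\norm{A_S}\leq\frac{2M}{\e(a'-a)}\sum_S\e^{a'|S|}\norm{A_S}.
\]
Using this $j$ times with equal decrements, we find that a $j$-fold commutator has $(\lambda/2)$-norm at most $(4Mj/\e\lambda)^j\norm A_{(\lambda)}\leq j!\,(4M/\lambda)^j\norm A_{(\lambda)}$. Divide $[0,1]$ into $q=\lceil8M/\lambda\rceil$ equal intervals. By the Dyson series, the propagator $u$ of each interval satisfies
\[
\norm{uAu^*}_{(\lambda/2)}\leq2\norm A_{(\lambda)} .
\]

Suppose that $\norm A_{(\lambda)}\leq b$ with $b\geq2$. In an optimal decomposition of $uAu^*$, discard the terms with $\e^{\lambda|S|/2}>b^2$. Their sum has operator norm at most $2/b$, and the rest has $(\lambda)$-norm at most $2b^3\leq b^4$. We repeat this in each interval. The discarded parts keep their operator norm under the later evolution. Thus $UAU^*$ is within $2q/b$ of an operator $A'$ with $\norm{A'}_{(\lambda)}\leq b^{4^q}$. Only the term $S=\Lambda$ can connect $\Omega$ to $\bar\Omega$, so $|\langle\bar\Omega,A'\Omega\rangle|\leq\e^{-\lambda N}b^{4^q}$. Choose $b=\e^{\beta N}$ with $\beta=\lambda/(2\cdot4^q)$. We may assume that $N$ is so large that $b\geq2$, and we obtain
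\begin{equation}\label{eq:small}
|\langle\bar\Omega,UAU^*\Omega\rangle|\leq(2q+1)\,\e^{-\beta N}\qquad\text{whenever }\norm A_{(\lambda)}\leq\e^{\beta N}.
\end{equation}

We apply this to $A_z:=\prod_x(1+(z-1)n_x)$, for which $\norm{A_z}_{(\lambda)}\leq(1+|z-1|\e^\lambda)^N$. The polynomial $G(z):=\langle\bar\Omega,UA_zU^*\Omega\rangle$ is bounded by $1$ on the unit circle, where $A_z$ is unitary. It obeys \eqref{eq:small} on the arc $|\arg z|\leq\theta:=\beta\e^{-\lambda}$. Since $\log|G|$ is subharmonic,
\[
|G(0)|\leq\bigl((2q+1)\,\e^{-\beta N}\bigr)^{\theta/\pi}.
\]
As $A_0$ is the projection onto $\Omega$, the left side is the product that we had to bound.

\subsection*{Proof of Lemma \ref{lem:amp}}

Each $c_x$ is a projection that commutes with $\sigma_x^1$. So $H(s)\geq H_{\rm c}$, and the second eigenvalue of $H(s)$ is at least $1$. In the state $\Omega$ only the spin at the root can be flipped, so the lowest eigenvalue $E$ satisfies $0\leq E\leq s\epsilon\leq\frac12$. This proves uniqueness and the gap.

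Now let $s=1$. The off-diagonal matrix elements of $H(1)$ are non-positive, so we can take $\psi\geq0$. From $1-\psi(\emptyset)^2\leq\langle\psi,H_{\rm c}\psi\rangle\leq E$ we get the first bound. For a non-empty rooted set $\zeta$ the eigenvalue equation reads
\begin{equation}\label{eq:ev}
(1-E)\,\psi(\zeta)+\epsilon\sum_{x:\,c_x(\zeta)=1}\bigl(\psi(\zeta)-\psi(\zeta^x)\bigr)=0,
\end{equation}
where $\zeta^x$ is $\zeta$ with the spin at $x$ flipped.

First we grow the spine of the comb. For $\zeta_i=\{(1,0),\dots,(i,0)\}$ the sum in \eqref{eq:ev} has at most $i+2$ terms, and one of them has $\zeta_i^x=\zeta_{i-1}$, where $\zeta_0=\emptyset$. Hence $(k+3)\psi(\zeta_i)\geq\epsilon\,\psi(\zeta_{i-1})$, and
\begin{equation}\label{eq:spine}
\psi(\zeta_k)\geq\Bigl(\frac\epsilon{k+3}\Bigr)^k\psi(\emptyset).
\end{equation}

Then we grow all teeth at the same time. The rooted sets that contain $\zeta_k$ are labelled by the heights of their teeth, that is, by the points of the grid $\{0,\dots,\ell-1\}^k$. Let $\phi$ be the restriction of $\psi$ to these sets, and let $\Delta\geq0$ be the graph Laplacian of the grid. The flips in \eqref{eq:ev} are the edges of the grid and at most one more, namely the removal of the site $(k,0)$. Therefore $(2+\epsilon\Delta)\phi\geq0$ pointwise. The matrix $\e^{-t\epsilon\Delta}$ has non-negative entries, so $\e^{-t(2+\epsilon\Delta)}\phi$ is pointwise non-increasing in $t$. At $t=\ell^2/\epsilon$ this gives
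\begin{equation}\label{eq:teeth}
\phi\geq\e^{-2\ell^2/\epsilon}\,\e^{-\ell^2\Delta}\phi .
\end{equation}
The matrix $\e^{-\ell^2\Delta}$ is the $k$-fold tensor power of the heat kernel of a path with $\ell$ vertices. The Laplacian of that path has the eigenvalues $4\sin^2(\pi j/2\ell)\geq4j^2/\ell^2$, $0\leq j<\ell$, with normalized eigenvectors bounded by $\sqrt{2/\ell}$ in each component. So every entry of its heat kernel at time $\ell^2$ is at least
\[
\frac1\ell\Bigl(1-2\sum_{j\geq1}\e^{-4j^2}\Bigr)\geq\frac1{2\ell}.
\]
By \eqref{eq:teeth}, $\psi(\Lambda)\geq\e^{-2\ell^2/\epsilon}(2\ell)^{-k}\psi(\zeta_k)$. Together with \eqref{eq:spine}, this is the second bound.

\end{document}
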